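\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oO}{\overline{\Omega}}
\newcommand{\oS}{\overline{\Sigma}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\title{Asymptotic symmetry and the Gidas--Ni--Nirenberg theorem in convex cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study semilinear parabolic equations in the intersection of a ball with an arbitrary convex cone, under Dirichlet conditions on the sphere and Neumann conditions on the cone. Although such a domain has in general no symmetry, we prove that every bounded nonnegative solution is asymptotically radial. In particular, the theorem of Gidas, Ni and Nirenberg holds in every convex spherical sector, in every dimension and for every locally Lipschitz nonlinearity. We also obtain asymptotic foliated Schwarz symmetry of sign-changing solutions from a single reflection inequality, and radial symmetry of ground states in unbounded convex cones. The proofs use a version of the moving plane method which needs no reflection invariance of the domain.
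\end{abstract}

\section{Introduction}

Consider the mixed boundary value problem
\begin{equation}\label{P}
\begin{aligned}
&u_t=\Delta u+f(t,|x|,u) &&\quad\text{in }\Omega\times(0,\infty),\\
&u=0 &&\quad\text{on }(\oS\cap\partial B)\times(0,\infty),\\
&\partial_\nu u=0 &&\quad\text{on }(B\cap\partial\Sigma)\times(0,\infty),\\
&u(\cdot,0)=u_0 &&\quad\text{in }\Omega,
\end{aligned}
\end{equation}
in the sector $\Omega=\Sigma\cap B$. Here $B\subset\R^N$, $N\ge2$, is a ball or an annulus with center $0$, and $\Sigma$ is a nonempty open convex cone with vertex $0$. No smoothness of $\Sigma$ is required, and $\Sigma=\R^N$ is allowed. Solutions are continuous weak solutions, see Section~\ref{sec:frame}. A bounded solution approaches its omega limit set
$$
\omega(u):=\{z\in C(\oO): u(\cdot,t_k)\to z\text{ uniformly for some }t_k\to\infty\}.
$$
Radial functions satisfy the Neumann condition on every cone. One may therefore ask whether the elements of $\omega(u)$ are radial, even if no isometry other than the identity preserves $\Omega$.

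For $\Sigma=\R^N$ the answer comes from reflections. Gidas, Ni and Nirenberg \cite{GNN} proved by moving planes that positive equilibria in a ball are radial if $f$ is nonincreasing in $|x|$. Pol\'a\v{c}ik \cite[Corollary 2.6]{Pol} proved the corresponding asymptotic statement for all bounded nonnegative solutions. For annuli and for sign-changing solutions, Salda\~na and Weth \cite{SW} showed by rotating planes that one reflection inequality for $u_0$ forces asymptotic axial symmetry; unbounded radial domains are treated in \cite{FSW}. In all these arguments the problem is invariant under the reflections whose symmetry is to be established.

In a cone this approach meets a basic obstacle. The difference between $u$ and its reflection at a hyperplane is defined only where the sector overlaps its mirror image, and it satisfies no useful condition on the lateral boundary of that set. Berestycki and Pacella \cite{BP} overcame the difficulty in 1989 for sectors determined by one opening angle $\alpha\le\pi$, that is, planar sectors and dihedral wedges. They also gave counterexamples for $\pi<\alpha<2\pi$. For general convex cones in dimension $N\ge3$, the symmetry results known to us rest on the isoperimetric inequality of Lions and Pacella \cite{LP} or on integral identities. They concern minimizers, or special nonlinearities: the critical power \cite{LPT,CFR}, constants \cite{PT}, or nonnegative functions subject to structural restrictions \cite{DPV}. To our knowledge, it has remained open whether the Gidas--Ni--Nirenberg theorem holds in convex sectors. We refer to \cite{CPP} for a discussion of the problem and for symmetry breaking in nonconvex cones.

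Our main result gives an affirmative answer, and it does so for the parabolic problem with arbitrary time dependence. Put $I:=\{|x|:x\in\overline B\}$.

\begin{theo}\label{thm:main}
Let $B$ be a ball, let $\Sigma$ be any open convex cone, and assume the following.
\begin{itemize}
\item[(f1)] $f:[0,\infty)\times I\times\R\to\R$ is continuous, and it is locally Lipschitz in $u$, uniformly in $(t,r)$.
\item[(f2)] $\sup_{t,r}|f(t,r,0)|<\infty$.
\item[(f3)] $f(t,r,u)$ is nonincreasing in $r$.
\end{itemize}
If $u$ is a bounded nonnegative solution of \eqref{P}, then every $z\in\omega(u)$ depends only on $|x|$ and is nonincreasing in $|x|$.
\end{theo}

There is no sign condition on $f(t,r,0)$, and $u$ need not stay away from zero. Stationary and periodic solutions belong to their own omega limit sets, so we obtain the following consequence.

\begin{coro}\label{cor:GNN}
Let $B$ be a ball and let $\Sigma$ be any open convex cone.
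\begin{itemize}
\item[(i)] If $f=f(r,u)$ satisfies (f1) and (f3), then every bounded nonnegative solution of
\begin{equation}\label{ell}
-\Delta u=f(|x|,u)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\oS\cap\partial B,\qquad \partial_\nu u=0\ \text{ on }B\cap\partial\Sigma
\end{equation}
is radial and nonincreasing in $|x|$.
\item[(ii)] If $f$ satisfies (f1)--(f3), then every nonnegative time periodic solution of \eqref{P} is radial and nonincreasing in $|x|$ at all times.
\end{itemize}
\end{coro}

Thus the bounded positive solutions of \eqref{ell} are precisely the restrictions of those of the Dirichlet problem in $B$. Every uniqueness, multiplicity or nonexistence theorem for such solutions in the ball carries over to all convex sectors. For example, for $f=u^q$ with $q>1$ subcritical there is exactly one.

Our second result concerns sign-changing solutions and includes annular sectors. Let $S$ be the unit sphere, and let $\sigma_e(x):=x-2(x\cdot e)e$ for $e\in S$. The \emph{edge} of the cone is the subspace
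$$
V:=\oS\cap(-\oS).
$$
Since $\Sigma+V=\Sigma$, the reflection $\sigma_e$ preserves $\Omega$ if $e\in V\cap S$. We call $z\in C(\oO)$ \emph{foliated Schwarz symmetric with respect to $p\in S$} if $z(x)$ depends only on $|x|$ and $x\cdot p$ and is nondecreasing in $x\cdot p$.

\begin{theo}\label{thm:FSS}
Let $B$ be a ball or an annulus, let $\Sigma$ be an open convex cone, and assume (f1), (f2). Let $u$ be a bounded solution of \eqref{P} with the following property.
\begin{itemize}
\item[(U1)] For some $e\in V\cap S$ we have $u_0\ge u_0\circ\sigma_e$ in $\Omega\cap\{x\cdot e>0\}$, with strict inequality somewhere.
\end{itemize}
Then there is $p\in V\cap S$ such that every $z\in\omega(u)$ is foliated Schwarz symmetric with respect to $p$.
\end{theo}

For $\Sigma=\R^N$ this is \cite[Theorem 1.1]{SW}. At the other extreme, $\sigma_e$ may be the only nontrivial symmetry of $\Omega$, and the limit profiles are nevertheless axially symmetric. Finally, we treat equilibria in the whole cone.

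\begin{theo}\label{thm:ground}
Let $\Sigma$ be an open convex cone. Let $f:[0,\infty)\to\R$ be locally Lipschitz, and nonincreasing on $[0,\eps_0]$ for some $\eps_0>0$. If $u\ge0$ solves
$$
-\Delta u=f(u)\ \text{ in }\Sigma,\qquad\partial_\nu u=0\ \text{ on }\partial\Sigma,\qquad u(x)\to0\ \text{ as }|x|\to\infty,
$$
then $u$ is a nonincreasing function of $|x-x_*|$ for some $x_*\in V$.
\end{theo}

For $\Sigma=\R^N$ see Li and Ni \cite{LN}. Together with Kwong's theorem \cite{Kw}, this shows that the Neumann problem for $-\Delta u+u=u^q$, with $q>1$ subcritical, has exactly one positive decaying solution in every convex cone, up to translations along the edge.

The idea of the proofs is to treat all hyperplanes at once. We study $u(y,t)-u(x,t)$ as a function of the pair $(x,y)$, and we regard the perpendicular bisector of $x$ and $y$ as the mirror of the pair. Let the two points perform Brownian motions which are mirror images of each other. In the interior of $\Sigma$ the mirror stays fixed, as in the classical method. When one of the points hits $\partial\Sigma$, it is pushed inwards and the mirror moves. The push preserves $|x|$ and $|y|$ because $\Sigma$ is a cone, and it does not increase $|x-y|$ because $\Sigma$ is convex. Hence the distance
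$$
\frac{|x|^2-|y|^2}{2|x-y|}
$$
from the vertex to the mirror never decreases. This gives a maximum principle for the family of all mirrors at distance at least $\mu$ from the vertex, although there is none for a single mirror. We then lower $\mu$ to zero. The diffusion on pairs is degenerate, so the usual Harnack inequality is not available. It is replaced by Lemmas~\ref{lem:harnack} and~\ref{lem:exit}.

Several ingredients come from earlier work. The mirror coupling is due to Lindvall and Rogers \cite{LR}. For reflected Brownian motion, the movement of the mirror, notably in planar wedges and polygons, was analyzed and applied to Neumann eigenfunctions in \cite{BB,BK,AB}. Two-point maximum principles as in \cite{AC} are its analytic counterpart. The use of narrow regions follows \cite{BN}. The idea of playing the fast decay of a negative part against the slow decay of a positive part is taken from \cite{Pol}, and the axis in Theorem~\ref{thm:FSS} is selected by the rotating plane argument of \cite{SW}.

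Section~\ref{sec:frame} fixes the notion of solution and its probabilistic representation. Section~\ref{sec:char} expresses the two kinds of symmetry by inequalities for pairs of points, and Section~\ref{sec:lin} contains the coupling and the resulting linear estimates. Theorems~\ref{thm:main}, \ref{thm:FSS} and~\ref{thm:ground} are proved in Sections~\ref{sec:main}, \ref{sec:rot} and~\ref{sec:unb}, respectively.

We close with two comments on the scope of the results. Convexity cannot be dropped from Theorem~\ref{thm:main}, by the examples in \cite{BP}, and neither can the condition $N\ge2$, as the equilibrium $1+\cos x$ on $(-3\pi,3\pi)$ shows. Moreover, we treat only semilinear equations, whereas \cite{Pol,SW} also cover fully nonlinear ones when $\Sigma=\R^N$.

\section{The framework}\label{sec:frame}

A \emph{solution} of \eqref{P} is a function $u\in C(\oO\times[0,\infty))$ which satisfies the initial and Dirichlet conditions pointwise, has $\nabla u\in L^2_{loc}((\oS\cap B)\times(0,\infty))$, and satisfies
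$$
\int_0^\infty\!\!\int_\Omega\big(-u\varphi_t+\nabla u\cdot\nabla\varphi-f(t,|x|,u)\varphi\big)\,dx\,dt=0\qquad\text{for all }\varphi\in C_c^\infty(B\times(0,\infty)).
$$
Solutions of the elliptic problems are understood in the same way. Until the end of Section~\ref{sec:rot} we assume (f1), (f2) and fix a bounded solution $u$. We let $L$ be a Lipschitz constant of $f$ in its last variable on the range of $u$.

The function $g(x,t):=f(t,|x|,u(x,t))$ is bounded, and hence $u$ is uniformly H\"older continuous on $\oO\times[1,\infty)$. Indeed, if $\Sigma\ne\R^N$, then $\partial\Sigma$ is a Lipschitz graph, and after flattening and even reflection the De Giorgi--Nash estimates \cite[Chapter III, \S10]{LSU} apply. (They also show that bounded finite energy solutions of \eqref{ell} are continuous.) Consequently $\dist(u(\cdot,t),\omega(u))\to0$ in $C(\oO)$. Moreover, each $z\in\omega(u)$ equals $U(\cdot,0)$ for some locally uniform limit
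$$
U(x,t)=\lim_{k\to\infty}u(x,t+t_k),\qquad (x,t)\in\oO\times\R,\qquad t_k\to\infty .
$$
We call $U$ a \emph{limit solution}. We have $U(\cdot,t)\in\omega(u)$ for all $t$. No equation for $U$ will be needed.

We use two standard facts on reflected diffusions in a convex domain $D\subset\R^d$. Let $\beta$ be a Brownian motion.
\begin{itemize}
\item[(R1)] (Tanaka \cite{Ta}.) If $a$ is a bounded Lipschitz matrix field and $x\in\overline D$, there is a unique continuous adapted pair $(X,K)$, with $X_s\in\overline D$ and $K$ of locally bounded variation, such that
$$
X_s=x+\int_0^s a(X_r)\,d\beta_r+K_s,\qquad K_s=\int_0^s\mathbf n_r\,d|K|_r .
$$
Here $\mathbf n_r$ is an inner unit normal at $X_r$, that is, $\mathbf n_r\cdot(\zeta-X_r)\ge0$ for all $\zeta\in\overline D$. In particular, $K$ changes only when $X\in\partial D$.
\item[(R2)] (Bass and Hsu \cite{BH1,BH2}.) For $a=\sqrt2\,\mathrm{Id}$ we call $X$ the \emph{reflected Brownian motion} in $D$ driven by $\beta$. If $D$ is bounded, $X$ is a Markov process whose transition density is the Neumann heat kernel of $D$. This kernel is bounded for times bounded away from zero.
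\end{itemize}
By localization, reflected Brownian motion in $\Sigma$ satisfies $\Prob(X_s\in\partial\Sigma)=0$ for each $s>0$. Taking $\zeta=0$, $\zeta=2X_r$ and $\zeta=X_r\pm p$ in (R1), we also find
\begin{equation}\label{orth}
X\cdot dK=0,\qquad p\cdot dK=0\quad\text{for }p\in V.
\end{equation}
Thus $d|X|^2=2\sqrt2\,X\cdot d\beta+2N\,ds$. So $|X|$ is a Bessel process, with the same law as $|x+\sqrt2\beta|$, and since $N\ge2$,
\begin{equation}\label{bessel}
d|X|=\sqrt2\,\frac{X}{|X|}\cdot d\beta+\frac{N-1}{|X|}\,ds.
\end{equation}

\begin{lemma}\label{lem:mart}
Let $t>0$, and let $X$ be a reflected Brownian motion in $\Sigma$ starting in $\oO$. Then
$$
u(X_s,t-s)+\int_0^s g(X_r,t-r)\,dr,\qquad 0\le s\le t,
$$
stopped when $X$ reaches $\partial B$, is a martingale.
\end{lemma}

\begin{proof}
By uniqueness we may replace $X$ by the reflected Brownian motion in $D=\Sigma\cap B'$, where $B'$ is a ball containing $\overline B$. Let $\chi\in C_c^\infty(B)$ be radial. Since $\partial_\nu\chi=0$ almost everywhere on $\partial\Sigma$, the function $\tilde u=\chi u$ is a weak solution of the Neumann problem in $D$ for
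$$
\tilde u_t-\Delta\tilde u=\tilde g:=\chi g-2\nabla\chi\cdot\nabla u-u\Delta\chi\in L^2_{loc}((0,\infty);L^2(D)).
$$
By Duhamel's formula and (R2), $\tilde u(X_s,t-s)+\int_\eps^s\tilde g(X_r,t-r)\,dr$ is a martingale for $\eps\le s\le t-\eps$. Stop it when $X$ leaves the interior of $\{\chi=1\}$. Up to that time $\tilde u=u$ and $\tilde g=g$, and these functions are bounded and continuous. Now let $\eps\to0$, and then let $\{\chi=1\}$ exhaust $B$.
\end{proof}

\section{Two-point characterizations of symmetry}\label{sec:char}

For $x\ne y$ and $p\in V\cap S$ we put
$$
\lambda(x,y):=\frac{|x|^2-|y|^2}{2|x-y|}=\frac{x+y}{2}\cdot\frac{x-y}{|x-y|},\qquad
\lambda_p(x,y):=\frac{p\cdot(y-x)}{|x-y|}.
$$
The second expression for $\lambda$ shows that
\begin{equation}\label{elem}
|x|\ge\lambda(x,y)+\tfrac12|x-y|,\qquad |x|+|y|\ge2\lambda(x,y).
\end{equation}
For $\mu>0$ we define the compact sets
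\begin{align*}
\cP_\mu&:=\{(x,y)\in\oO\times\oO:\ |x|^2-|y|^2\ge2\mu|x-y|\},\\
\cQ_\mu(p)&:=\{(x,y)\in\oO\times\oO:\ |x|=|y|,\ p\cdot(y-x)\ge\mu|x-y|\}.
\end{align*}
They shrink as $\mu$ grows, and $\cP_{\mu_0}=\bigcap_{\mu<\mu_0}\cP_\mu$. Therefore a strict inequality between continuous functions which holds on $\cP_{\mu_0}$ also holds on $\cP_\mu$ for $\mu$ close to $\mu_0$. The same applies to $\cQ_\mu(p)$.

We say that $z\in C(\oO)$ is \emph{monotone on} a set $\cR$ of pairs if
$$
z(y)\ge z(x)\qquad\text{for all }(x,y)\in\cR .
$$
For instance, monotonicity on $\cQ_1(p)$ means that $z\ge z\circ\sigma_p$ in $\Omega\cap\{y\cdot p>0\}$.

For $\xi\in S$ let
$$
\Omega(\xi):=\{y\in\Omega:\ y\cdot\xi>0,\ \sigma_\xi y\in\Omega\}.
$$
This is the intersection of $B$ with the open convex cone $\Sigma\cap\sigma_\xi\Sigma\cap\{y\cdot\xi>0\}$. Hence it is connected, and so are its sections by spheres about $0$. If $\xi\cdot p\neq0$ for some $p\in V$, then $\Sigma=\Sigma+\R p$ meets $\xi^\perp$. In this case $\Omega(\xi)$ is nonempty, and by convexity it is dense in $\{y\in\oO:y\cdot\xi\ge0,\ \sigma_\xi y\in\oO\}$.

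\begin{lemma}\label{lem:char}
Let $z\in C(\oO)$ and $\mu_0\ge0$.
\begin{itemize}
\item[(i)] Let $B$ be a ball, and let $z$ be monotone on $\cP_\mu$ for all $\mu>\mu_0$. If $\mu_0>0$, then $z$ is monotone on $\cP_{\mu_0}$. If $\mu_0=0$, then $z$ is radial and nonincreasing in $|x|$.
\item[(ii)] Let $p\in V\cap S$ and $\mu_0<1$, and let $z$ be monotone on $\cQ_\mu(p)$ for all $\mu>\mu_0$. If $\mu_0>0$, then $z$ is monotone on $\cQ_{\mu_0}(p)$. If $\mu_0=0$, then $z$ is foliated Schwarz symmetric with respect to $p$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Moving $y$ towards $x$ strictly increases $\lambda(x,y)$, which gives the first claim. If $\mu_0=0$, then $z(y)\ge z(x)$ whenever $|y|<|x|$, and by continuity whenever $|y|\le|x|$.

(ii) Let $\mu_0>0$. A pair of distinct points in $\cQ_{\mu_0}(p)$ has the form $(\sigma_\xi y,y)$ with $\xi\cdot p\ge\mu_0$ and $y\in\overline{\Omega(\xi)}$. By density we may assume $y\in\Omega(\xi)$, and then we can approximate $\xi$ by directions $\xi'$ with $\xi'\cdot p>\mu_0$. If $\mu_0=0$, then $z(y)\ge z(x)$ whenever $|x|=|y|$ and $p\cdot y>p\cdot x$. The case $p\cdot y=p\cdot x$, $x\neq y$, follows on replacing $y$ by $|y|\frac{y+\eps p}{|y+\eps p|}\in\oO$ and letting $\eps\downarrow0$.
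\end{proof}

To find the axis in Theorem~\ref{thm:FSS} we will use the following criterion, stated here for functions on a sphere.

\begin{prop}[{\cite[Proposition 3.3]{SW}}]\label{prop:SW}
Let $\dim V\ge2$ and $\cU\subset C(V\cap S)$. Let $M$ be the set of $\xi\in V\cap S$ such that $h\ge h\circ\sigma_\xi$ on $\{v\cdot\xi>0\}$ for all $h\in\cU$, and let $e\in M$. Suppose that, for each two-dimensional subspace $P$ with $e\in P\subset V$, some component of $M\cap P$ contains two distinct points $\xi_1,\xi_2$ with $h=h\circ\sigma_{\xi_1}=h\circ\sigma_{\xi_2}$ for all $h\in\cU$. Then there is $p\in V\cap S$ such that every $h\in\cU$ is a nondecreasing function of $v\cdot p$.
\end{prop}

\section{Linear estimates associated with a moving mirror}\label{sec:lin}

Given distinct points $x,y\in\oS$, consider the system
\begin{equation}\label{coupling}
dX=\sqrt2\,d\beta+dK,\qquad dY=\sqrt2\,\sigma_v\,d\beta+d\tilde K,\qquad v:=\frac{X-Y}{|X-Y|},
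\end{equation}
with $(X_0,Y_0)=(x,y)$ and normal reflection in the convex domain $\Sigma\times\Sigma$. The coefficients are Lipschitz on $\{|x-y|\ge\eps\}$. So (R1) yields a unique solution up to the time
$$
T:=\lim_{\eps\to0}\,\inf\{s:|X_s-Y_s|\le\eps\}.
$$
Define $d\tilde\beta=\sigma_v\,d\beta$ before $T$ and $d\tilde\beta=d\beta$ afterwards. By L\'evy's theorem, $\tilde\beta$ is a Brownian motion. The normal cones of $\Sigma\times\Sigma$ are products of normal cones of $\Sigma$. Hence $X$ and $Y$ coincide on $[0,T)$ with the reflected Brownian motions in $\Sigma$ driven by $\beta$ and $\tilde\beta$. This defines them for all times, and $X_T=Y_T$ if $T<\infty$. If $x=y$, we put $T=0$.

We write $Z=(X,Y)$ and $\rho=|X-Y|$. Until one of the points reaches $\partial\Sigma$ or they meet, $X=x+\sqrt2\beta$, and $Y$ is the mirror image of $X$ in the perpendicular bisector of $x$ and $y$. The following proposition is the basis of the paper.

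\begin{prop}\label{prop:mirror}
Let $db=v\cdot d\beta$. There is a continuous nondecreasing process $A$ with $A_0=0$ such that, on $[0,T)$,
\begin{equation}\label{dq}
d\rho=2\sqrt2\,db-dA,\qquad d\,\frac{|X|^2-|Y|^2}{2}=2\sqrt2\,\lambda(Z)\,db,
\end{equation}
and, for every $p\in V\cap S$,
\begin{equation}\label{lam}
\lambda(Z_s)=\lambda(x,y)\exp\int_0^s\frac{dA}{\rho},\qquad
\lambda_p(Z_s)=\lambda_p(x,y)\exp\int_0^s\frac{dA}{\rho}.
\end{equation}
Moreover, almost surely $A_s>0$ for all $s\in(0,T)$, provided that
\begin{equation}\label{trans}
\tfrac12(x+y)\in\Sigma\quad\text{and at least one of $x,y$ lies on }\partial\Sigma .
\end{equation}
\end{prop}

\begin{proof}
We have $d(X-Y)=2\sqrt2\,v\,db+dK-d\tilde K$. The noise is parallel to $X-Y$, so It\^o's formula for $\rho$ has no second order term. This gives the first identity in \eqref{dq}, with
$$
dA:=-v\cdot dK+v\cdot d\tilde K .
$$
Both terms are nonnegative by the normal inequality in (R1), applied with $\zeta=Y$ and $\zeta=X$.

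Let $q=\frac12(|X|^2-|Y|^2)$. By \eqref{orth},
$$
dq=\sqrt2\,(X-\sigma_vY)\cdot d\beta=\sqrt2\,\big((X+Y)\cdot v\big)\,db=2\sqrt2\,\frac q\rho\,db .
$$
For $q=p\cdot(Y-X)$, \eqref{orth} gives the same equation $dq=2\sqrt2\,(q/\rho)\,db$. In both cases
$$
d\,\frac q\rho=\frac{dq}{\rho}-\frac{q\,d\rho}{\rho^2}-\frac{d\langle q,\rho\rangle}{\rho^2}+\frac{q\,d\langle\rho\rangle}{\rho^3}=\frac q\rho\,\frac{dA}{\rho},
$$
since the martingale terms cancel, and so do the two bracket terms. This proves \eqref{lam}.

Now assume \eqref{trans}. For small times the midpoint of $X$ and $Y$ is an interior point of $\Sigma$. Then $\mathbf n\cdot(Y-X)>0$ for every inner unit normal $\mathbf n$ at $X$, and likewise with $X$ and $Y$ interchanged. So $A$ increases whenever $K$ or $\tilde K$ changes. A Brownian motion started on the boundary of a half space leaves the closed half space immediately. Hence $K$ and $\tilde K$ cannot both vanish on an initial time interval.
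\end{proof}

For $x,y\in\oO$ let
$$
W(x,y,t):=u(y,t)-u(x,t),\qquad \tau_*:=T\wedge\inf\{s\ge0:X_s\in\partial B\}.
$$
We write $W^\pm=\max\{\pm W,0\}$. By \eqref{lam}, each of the relations $|X|=|Y|$ and $|X|\ge|Y|$ is preserved in time. Furthermore, \emph{a pair starting in $\cQ_\mu(p)$ stays there up to time $\tau_*$, and if $B$ is a ball the same holds for $\cP_\mu$.}

\begin{prop}\label{prop:FK}
Let $x,y\in\oO$. Suppose either that $|x|=|y|$, or that $B$ is a ball, (f3) holds and $|x|\ge|y|$. Then, for every stopping time $\tau\le\tau_*\wedge t$,
\begin{equation}\label{FK}
W(x,y,t)\ge\E\big[e^{-L\tau}W^+(Z_\tau,t-\tau)-e^{L\tau}W^-(Z_\tau,t-\tau)\big].
\end{equation}
The same is true if $W$ is formed with a limit solution $U$ instead of $u$.
\end{prop}

\begin{proof}
Let $w_s=W(Z_s,t-s)$. By Lemma~\ref{lem:mart},
$$
w_s+\int_0^s\big(g(Y_r,t-r)-g(X_r,t-r)\big)\,dr
$$
is a martingale up to time $\tau_*\wedge t$. Under either hypothesis the integrand is at least $c_rw_r$, where
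$$
c_r:=\frac{f(t-r,|X_r|,u(Y_r,t-r))-f(t-r,|X_r|,u(X_r,t-r))}{w_r}\in[-L,L],
$$
with $c_r:=0$ if $w_r=0$. Hence
\begin{equation}\label{super}
w_s\exp\int_0^sc_r\,dr\quad\text{is a supermartingale up to time }\tau_*\wedge t,
\end{equation}
and \eqref{FK} follows by optional stopping. The process $Z$ does not depend on $u$ or $t$, so we may replace $t$ by $t+t_k$ in \eqref{FK} and pass to the limit.
\end{proof}

The next lemma is our substitute for the maximum principle in narrow domains. Let $\tau_\delta$ be the first time at which $Z$ belongs to
$$
\cD_\delta:=\{(x,y):\ |x-y|\ge\delta,\ \dist(x,\partial B)\ge\delta\}.
$$

\begin{lemma}\label{lem:narrow}
There are numbers $\eps(\delta)$, independent of the starting pair and tending to $0$ as $\delta\to0$, such that
$$
\Prob(\tau_\delta\wedge\tau_*\ge1)\le\eps(\delta).
$$
Moreover, $\E\exp\big(L\int_0^T1_{\{\rho_s<\delta\}}\,ds\big)\le2$ whenever $L\delta^2\le4$.
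\end{lemma}

\begin{proof}
Let $h(r)=\delta^2-\frac12((\delta-r)^+)^2$ for $r\ge0$, so that $\delta^2/2\le h\le\delta^2$ and $h'\ge0$. By \eqref{dq},
$$
dh(\rho)\le2\sqrt2\,h'(\rho)\,db-4\cdot1_{\{\rho<\delta\}}\,ds .
$$
If $L\delta^2\le4$, it follows that $h(\rho_s)\exp(L\int_0^s1_{\{\rho_r<\delta\}}dr)$ is a positive supermartingale up to time $T$. This yields the second claim.

It also follows that $\E\int_0^T1_{\{\rho_s<\delta\}}ds\le\delta^2/8$. Since $|X|$ has the law of $|x+\sqrt2\beta|$, we have $\Prob(\dist(X_s,\partial B)<\delta)\le C\delta s^{-N/2}$ for $\delta\le1$. Therefore
$$
\Prob(\tau_\delta\wedge\tau_*\ge1)\le\E[\tau_\delta\wedge\tau_*\wedge1]\le\frac{\delta^2}{8}+\int_0^1\min\{1,C\delta s^{-N/2}\}\,ds,
$$
and the right hand side tends to zero with $\delta$.
\end{proof}

\section{Proof of the main result}\label{sec:main}

In this section the assumptions of Theorem~\ref{thm:main} are in force. After scaling, $B$ is the unit ball. We put
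$$
n_\mu(t):=\max_{\cP_\mu}W^-(\cdot,\cdot,t).
$$
Then $n_\mu(t)\to0$ as $t\to\infty$ if and only if all $z\in\omega(u)$ are monotone on $\cP_\mu$. Since $u\ge0$, we have $W\ge0$ if $x=y$ or $|x|=1$, and thus at the pair $Z_{\tau_*}$. Applying \eqref{FK} with $\tau=\tau_*\wedge s$ and with $\tau=\tau_\delta\wedge\tau_*\wedge1$, we obtain
\begin{align}
n_\mu(t+s)&\le e^{Ls}n_\mu(t),\label{N1}\\
n_\mu(t+1)&\le e^L\eps(\delta)\,n_\mu(t)+e^L\max_{(\cP_\mu\cap\cD_\delta)\times[t,t+1]}W^-,\label{N2}
\end{align}
where a maximum over the empty set is zero.

We first show that positivity of $u$ spreads, up to an error of size $n_\mu$. This does not follow from the usual Harnack inequality, because $f(t,r,0)$ may be negative.

\begin{lemma}\label{lem:harnack}
Let $0<\mu<1$. Let $O\subset\Omega\cap\{|y|>\mu\}$ be open and nonempty, let $E\subset\{y\in\oO:2\mu-1<|y|<1\}$ be compact, and let $s_0>0$ and $0<s_1<s_2$. There are $c,C>0$ such that
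\begin{equation}\label{harnack}
\inf_{E\times[t+s_1,t+s_2]}u\ \ge\ c\inf_{O\times[t,t+s_0]}u-Cn_\mu(t)\qquad\text{for all }t\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $\mu$, $O$ and $s_0$. Call a point of $\oO$ \emph{good} if it has a relative neighborhood $E$ in $\oO$ such that, for all $0<s_1<s_2$, \eqref{harnack} holds with suitable constants. It suffices to show that all $y\in\oO$ with $2\mu-1<|y|<1$ are good.

\emph{Step 1. If $x$ is good, $y\in\oO\setminus\{x\}$ and $\lambda(x,y)>\mu$, then $y$ is good.} Indeed, $(x,y')\in\cP_\mu$ for $y'\in\oO$ near $y$. So $u(y',t')\ge u(x,t')-n_\mu(t')$ at every time $t'$, and we use \eqref{N1}.

\emph{Step 2. Let $\xi\in\Sigma\cap S$ and $\mu<r<1$. If $r\xi$ is good or belongs to $O$, then $r'\xi$ is good for all $r'\in(r,1)$.} By iteration it suffices to treat $r<r'<\ell:=(1+r)/2$. Let $\sigma$ be the reflection at $\{x\cdot\xi=\ell\}$, and consider the thin tube
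$$
G:=\{x\in B:\ x\cdot\xi>\ell,\ \dist(x,\R\xi)<\eps\},\qquad\Gamma:=\partial G\cap\partial B .
$$
We take $\eps$ so small that $\overline G\cup\sigma\overline G\subset\Sigma$ and that $\sigma\Gamma$ lies in the given neighborhood of $\sigma\xi=r\xi$. Let $0<s_1<s_2$, $s:=\min\{s_0,s_1\}$ and $J:=[t+s/3,t+2s/3]$. By assumption, $\inf_{\sigma\Gamma\times J}u$ has a lower bound of the form \eqref{harnack}.

Let $x$ range over a compact neighborhood of $\sigma(r'\xi)$ in $G$, and let $t'\in[t+s_1,t+s_2]$. Start $Z$ at $(x,\sigma x)\in\cP_\mu$. Up to the exit time $\tau_G$ of $X$ from $G$, we have $X=x+\sqrt2\beta$ and $Y=\sigma X$. By the strong maximum principle for the heat equation in $G$, the event
$$
\{X_{\tau_G}\in\Gamma,\ t'-\tau_G\in J\}
$$
has probability at least some $c_0>0$, independent of $x,t,t'$. For $X\in\Gamma$ we have $W=u(Y,\cdot)$. Thus \eqref{FK} with $\tau=\tau_G\wedge(t'-t)$, together with \eqref{N1}, gives
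$$
u(\sigma x,t')\ge W(x,\sigma x,t')\ge c_0e^{-Ls_2}\inf_{\sigma\Gamma\times J}u-e^{2Ls_2}n_\mu(t).
$$
Hence $r'\xi$ is good.

\emph{Step 3.} Pick $r_1\xi_0\in O$ with $\xi_0\in S$, and fix $r_2\in(r_1,1)$. By Step 2, $r_2\xi_0$ is good. Since $\lambda(r_2\xi,r_1\xi)=(r_1+r_2)/2>\mu$, there is $\eps_1>0$ such that $\lambda(r_2\xi,r_1\xi')>\mu$ for all $\xi,\xi'\in S$ with $|\xi-\xi'|<\eps_1$. Suppose that two such directions lie in $\Sigma$ and that $r_2\xi$ is good. Then $r_1\xi'$ is good by Step 1, and $r\xi'$ is good for all $r\in(r_1,1)$ by Step 2. As $\Sigma\cap S$ is connected, all $x\in\Omega$ with $|x|>r_1$ are good.

Finally, let $y=|y|\xi$ with $\xi\in\oS\cap S$ and $2\mu-1<|y|<1$. Then $\lambda(\xi,y)=(1+|y|)/2>\mu$. So Step 1 applies with a good point $x$ close to $\xi$.
\end{proof}

The second lemma will convert a lower bound for $u$ into one for $W$.

\begin{lemma}\label{lem:exit}
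Let $\mu_0,\delta\in(0,1)$. There are $\eta\in(0,\mu_0/2)$, $m\in\mathbb N$ and a compact set $E\subset\{y\in\oO:2\mu_0-1<|y|<1\}$ such that
$$
\Prob\big(\tau_*\le m,\ |X_{\tau_*}|=1,\ Y_{\tau_*}\in E\big)\ge\eta
$$
for every starting pair $(x,y)\in\cP_{\mu_0-\eta}\cap\cD_\delta$.
\end{lemma}

\begin{proof}
On $\cP_{\mu_0/2}$ consider the functions
$$
q(x,y):=\tfrac12(|x|^2-|y|^2)\in[0,\tfrac12],\qquad \psi(x,y):=q(x,y)\,(|x|+|y|-2\mu_0)\le1 .
$$
By \eqref{bessel} and \eqref{dq}, the drift of $\psi(Z)$ before time $\tau_*$ equals
$$
(N-1)\,q(Z)\Big(\frac1{|X|}+\frac1{|Y|}\Big)+4\lambda(Z)\Big(\frac X{|X|}-\frac Y{|Y|}\Big)\cdot v .
$$
The first term is at least $2q(Z)$, because $N\ge2$. The second is nonnegative, because $x/|x|$ is the gradient of a convex function. Also $\E\tau_*\le1$, since $|X_s|^2-2Ns$ is a martingale. We conclude that
$$
\E\,\psi(Z_{\tau_*})\ge\psi(x,y)+2\,\E\int_0^{\tau_*}q(Z_s)\,ds .
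$$
Let $(x,y)\in\cP_{\mu_0/2}\cap\cD_\delta$, so that $q(x,y)\ge\mu_0\delta/2$ and $|x|\le1-\delta$. Up to time $\tau_*$, both $q(Z)$ and $|X|^2$ are It\^o processes with coefficients bounded in terms of $N$. Hence there is $s_*\in(0,1)$, depending only on $N,\mu_0,\delta$, such that with probability at least $\frac12$ we have $\tau_*>s_*$ and $q(Z)\ge\mu_0\delta/4$ on $[0,s_*]$. With $\eta:=s_*\mu_0\delta/16$ this gives
$$
2\,\E\int_0^{\tau_*}q(Z_s)\,ds\ge4\eta .
$$
If moreover $(x,y)\in\cP_{\mu_0-\eta}$, then $\psi(x,y)\ge-\eta$ by \eqref{elem}. Thus $\E\,\psi(Z_{\tau_*})\ge3\eta$, and therefore $\Prob(\psi(Z_{\tau_*})\ge\eta)\ge2\eta$. On this event $X_{\tau_*}\ne Y_{\tau_*}$. So $|X_{\tau_*}|=1$, and $Y_{\tau_*}$ lies in
$$
E:=\{y\in\oO:\ (1-|y|^2)(1+|y|-2\mu_0)\ge2\eta\}.
$$
It remains to choose $m\ge1/\eta$, so that $\Prob(\tau_*>m)\le\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
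By \eqref{elem}, $\cP_1$ is the diagonal. Therefore
$$
\mu_0:=\inf\{\mu>0:\ n_\mu(t)\to0\text{ as }t\to\infty\}\in[0,1].
$$
By Lemma~\ref{lem:char}(i) it suffices to prove $\mu_0=0$. Suppose that $\mu_0>0$. The same lemma gives $n_{\mu_0}(t)\to0$. We will reach a contradiction by finding $\mu<\mu_0$ with $n_\mu(t)\to0$.

\emph{Case 1: every $z\in\omega(u)$ vanishes on $\oO\cap\{|x|\ge\mu_0\}$.} This includes the case $\mu_0=1$. Choose $\delta<\mu_0$ with $e^L\eps(\delta)\le\frac12$, and let $\mu=\mu_0-\delta/2$. On $\cP_\mu\cap\cD_\delta$ we have $|x|\ge\mu_0$ by \eqref{elem}, so $W^-(x,y,t)\le u(x,t)\to0$ uniformly on this set. Now \eqref{N2} reads
$$
n_\mu(t+1)\le\tfrac12n_\mu(t)+o(1).
$$
Since $n_\mu$ is bounded, $n_\mu(t)\to0$.

\emph{Case 2: some $z\in\omega(u)$ is positive on a closed ball $\overline O\subset\Omega\cap\{|x|>\mu_0\}$.} Put
$$
a(t):=\inf_{O\times[t,t+1]}u .
$$
We always apply Lemma~\ref{lem:harnack} with the parameter $\mu_0$, and use $n_{\mu_0}\le n_\mu$ for $\mu\le\mu_0$. In this way none of the following constants depends on $\mu$ or $t$. First, there are $\kappa\in(0,1)$ and $C_1>0$ with
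\begin{equation}\label{slow}
a(t+1)\ge2\kappa\,a(t)-C_1n_\mu(t).
\end{equation}
Next we fix $\delta\in(0,1)$ with $e^L\eps(\delta)\le\kappa$, and take $\eta,m,E$ from Lemma~\ref{lem:exit}. Let $\mu\in[\mu_0-\eta,\mu_0]$, $(x,y)\in\cP_\mu\cap\cD_\delta$ and $t'\in[t+m+1,t+m+2]$. We use \eqref{FK} with $\tau=\tau_*\wedge m$, and then Lemma~\ref{lem:harnack} and \eqref{N1}. This gives
\begin{equation}\label{core}
W(x,y,t')\ge\eta e^{-Lm}\inf_{E\times[t'-m,t']}u-e^{Lm}n_\mu(t'-m)\ge c_2\,a(t)-C_2n_\mu(t)
\end{equation}
with constants $c_2,C_2>0$. Let $\theta:=\min\{\kappa/C_1,c_2/C_2\}$. By \eqref{slow}, \eqref{core} and \eqref{N2},
\begin{equation}\label{step}
n_\mu(t)\le\theta a(t)\quad\Longrightarrow\quad
\begin{cases}a(t+1)\ge\kappa\,a(t),\\ n_\mu(t+m+2)\le\kappa\,n_\mu(t+m+1).\end{cases}
\end{equation}

Let $u(\cdot,t_k)\to z$ with $t_k\to\infty$. By uniform continuity, there is $s_0>0$ such that $u$ is bounded away from zero on $O\times[t_k,t_k+s_0]$ for large $k$. Since $n_{\mu_0}(t)\to0$, Lemma~\ref{lem:harnack} shows that $\liminf_k a(t_k+1)>0$. Hence there is $t_0$ such that
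\begin{equation}\label{start}
n_\mu(t_0+j)<\theta\kappa^j a(t_0)
\end{equation}
holds for $\mu=\mu_0$ and $j=0,\dots,m+1$. These finitely many strict inequalities persist for some $\mu\in(\mu_0-\eta,\mu_0)$, which we now fix.

By \eqref{step} and induction on $i\ge0$, we have $a(t_0+i)\ge\kappa^ia(t_0)$, and \eqref{start} holds for all $j\le i+m+1$. So \eqref{start} holds for every $j$. Together with \eqref{N1} this yields $n_\mu(t)\to0$, the desired contradiction.
\end{proof}

\section{Proof of asymptotic foliated Schwarz symmetry}\label{sec:rot}

We now assume the hypotheses of Theorem~\ref{thm:FSS}. For $p\in V\cap S$ and $\mu\in(0,1]$ let
$$
\cQ^\circ_\mu(p):=\{(x,y)\in\cQ_\mu(p):\ x\ne y,\ x\in B\}.
$$
The function $W$ vanishes on the rest of $\cQ_\mu(p)$, and in particular at $Z_{\tau_*}$. Hence \eqref{N1} also holds for the maximum of $W^-$ over $\cQ_\mu(p)$.

\begin{lemma}\label{lem:open}
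Let $z=u(\cdot,t_0)$ for some $t_0$, or let $z\in\omega(u)$. Suppose that $z(y)>z(x)$ for all $(x,y)\in\cQ_\mu^\circ(p)$. Then there is $\mu'\in(0,\mu)$ such that all elements of $\omega(u)$ are monotone on $\cQ_{\mu'}(p)$.
\end{lemma}

\begin{proof}
Let $\phi(r)$ be the profile of the positive first Dirichlet eigenfunction of the ball or annulus in $\R^{N+2}$ with the same radii as $B$, and let $\Lambda$ be its eigenvalue. Then $\Phi(x):=\phi(|x|)\,p\cdot x$ solves $-\Delta\Phi=\Lambda\Phi$ in $B$. Put $\Psi(x,y):=\Phi(y)-\Phi(x)$. By \eqref{orth}, $e^{\Lambda s}\Psi(Z_s)$ is a martingale up to time $\tau_*$.

On $\cQ_{\mu/2}(p)$ we have $\Psi\ge0$, and $\Psi\ge1/C_\delta$ on its intersection with $\cD_\delta$, for some $C_\delta>0$. Also $\Psi(Z_{\tau_*})=0$. For pairs starting in $\cQ_{\mu/2}(p)$, optional stopping and Lemma~\ref{lem:narrow} therefore give
\begin{align*}
\E[\Psi(Z_1);\tau_*>1]&=e^{-\Lambda}\Psi(x,y),\\
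\Prob(\tau_*>1)&\le\eps(\delta)+\Prob(\tau_\delta<\tau_*)\le\eps(\delta)+C_\delta\Psi(x,y).
\end{align*}
Let $\kappa:=\frac12e^{-L-\Lambda}$. Choose $\delta$ with $2e^L\eps(\delta)\le\kappa$, and then $\theta>0$ with $2e^LC_\delta\theta\le\kappa$. Suppose that
\begin{equation}\label{lower}
W(\cdot,\cdot,t)\ge a(\Psi-\theta)\quad\text{on }\cQ_{\mu'}(p)
\end{equation}
for some $a>0$, $t\ge0$ and $\mu'\in[\mu/2,\mu)$. Then \eqref{FK} with $\tau=\tau_*\wedge1$ yields, on the same set,
$$
W(\cdot,\cdot,t+1)\ge2\kappa a\Psi-2e^La\theta\,\big(\eps(\delta)+C_\delta\Psi\big)\ge\kappa a(\Psi-\theta).
$$
By iteration and \eqref{N1}, $W^-$ tends to zero uniformly on $\cQ_{\mu'}(p)$, which is the assertion.

It remains to arrange \eqref{lower}. The set $\cQ_\mu(p)\cap\{\Psi\ge\theta\}$ is a compact subset of $\cQ^\circ_\mu(p)$. So, for small $a>0$, the strict inequality $z(y)-z(x)>a(\Psi(x,y)-\theta)$ holds on all of $\cQ_\mu(p)$. It persists if $\mu$ is slightly decreased and $z$ is replaced by a sufficiently close $u(\cdot,t)$.
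\end{proof}

In the next lemma, $U$ is either $u$ or a limit solution, and $W$ is formed with $U$. For $t\ge0$ we put
$$
\Xi_t:=\{\xi\in S:\ \xi\cdot p\ge\mu,\ \ U(\sigma_\xi y,s)=U(y,s)\text{ for all }(y,s)\in\Omega(\xi)\times[0,t]\}.
$$

\begin{lemma}\label{lem:strong}
Suppose that $U(\cdot,s)$ is monotone on $\cQ_\mu(p)$ for all $s\ge0$, and let $t>0$.
\begin{itemize}
\item[(i)] Let $W(x,y,t)=0$ for some $(x,y)\in\cQ^\circ_\mu(p)$. Then, for each $t'\in[0,t)$, there is $\xi\in\Xi_{t'}$ with $\xi\cdot p\ge\lambda_p(x,y)$. If \eqref{trans} holds, we can achieve strict inequality.
\item[(ii)] If $\Xi_t$ contains a direction $\xi$ with $\xi\cdot p>\mu$, then $U(\cdot,0)$ is radial.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{FK}, $W(Z_\tau,t-\tau)=0$ almost surely for every stopping time $\tau\le\tau_*\wedge t$. Assume first that $x,y\in\Omega$, and let $\xi=(y-x)/|y-x|$. Until it leaves $\Omega(\xi)$, the process $Y$ is a free Brownian motion, and $X=\sigma_\xi Y$. The Dirichlet heat kernel of the connected set $\Omega(\xi)$ is positive. Hence $W(\sigma_\xi y',y',t-s)=0$ for all $y'\in\Omega(\xi)$ and $0<s\le t$, and by continuity also for $s=0$. We have shown that
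\begin{equation}\label{interior}
\frac{y-x}{|y-x|}\in\Xi_t\qquad\text{if }x,y\in\Omega .
\end{equation}
In general, fix $s\in(0,t-t')$ so small that $\Prob(\tau_*>s)>0$. On this event we have, almost surely, $X_s,Y_s\in\Omega$ and $W(Z_s,t-s)=0$. By Proposition~\ref{prop:mirror}, $\lambda_p(Z_s)\ge\lambda_p(x,y)$, with strict inequality under \eqref{trans}. Now apply \eqref{interior} to one such pair $Z_s$, at time $t-s$.

(ii) Let $\xi\in\Xi_t$ with $\xi\cdot p>\mu$. If $y,y'\in\Omega(\xi)$ are close to each other and $|y|=|y'|$, then $(\sigma_\xi y,y')\in\cQ_\mu(p)$. So
$$
U(y',s)\ge U(\sigma_\xi y,s)=U(y,s)\qquad\text{for }0\le s\le t .
$$
Interchanging $y$ and $y'$, we see that $U(\cdot,s)$ is locally constant on the spherical sections of $\Omega(\xi)$. It is therefore radial in $\Omega(\xi)$.

Fix $y\in\Omega(\xi)$ and let $x=\sigma_\xi y$. It follows that $W(x,\sigma_{\xi'}x,t)=0$ for $\xi'$ near $\xi$, and so $\xi'\in\Xi_t$ by \eqref{interior}. Thus $\Xi_t$ meets the connected cap $\{\xi\in S:\xi\cdot p>\mu\}$ in a nonempty open set. By continuity this set is also closed in the cap. Hence $p\in\Xi_t$. So $U(\cdot,0)$ is invariant under $\sigma_p$ and radial in $\Omega(p)=\Omega\cap\{y\cdot p>0\}$, which proves the claim.
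\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:FSS}]
\emph{Step 1: choice of the axis.} Let $M$ be the closed set of those $\xi\in V\cap S$ for which all $z\in\omega(u)$ are monotone on $\cQ_1(\xi)$. Let $\cN\subset M$ consist of those $\xi$ for which they are all monotone on $\cQ_\mu(\xi)$ for some $\mu<1$. The set $\cN$ is open in $V\cap S$, since $\cQ_{\mu'}(\xi')\subset\cQ_\mu(\xi)$ for $\xi'$ near $\xi$ and $\mu'$ near $1$.

By (U1) and \eqref{N1}, $u(\cdot,t)$ is monotone on $\cQ_1(e)$ for all $t$. As $u_0\not\equiv u_0\circ\sigma_e$, Lemma~\ref{lem:strong}(i) with $\mu=1$ shows that $W(\cdot,\cdot,1)>0$ on $\cQ_1^\circ(e)$. Hence $e\in\cN$ by Lemma~\ref{lem:open}. The same argument, applied to limit solutions, shows that
\begin{equation}\label{boundary}
\xi\in M\setminus\cN\quad\Longrightarrow\quad z=z\circ\sigma_\xi\ \text{ for all }z\in\omega(u).
\end{equation}
If $\dim V=1$, we put $p=e$. If $\dim V\ge2$, let $\cU$ be the family of all \emph{slices}
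$$
v\mapsto z(x'+rv),\qquad v\in V\cap S,
$$
where $z\in\omega(u)$, $x'\in V^\perp$, $r>0$ and $x'+r(V\cap S)\subset\oO$. For this family, $M$ is the set appearing in Proposition~\ref{prop:SW}.

Let $P\subset V$ be a two-dimensional subspace containing $e$, and consider the component of $\cN\cap P$ which contains $e$. If it is dense in the circle $P\cap S$, then $\pm\xi\in M$ for every $\xi\in P\cap S$, so all these directions are symmetry directions of $\cU$. Otherwise it is an arc with two distinct endpoints, to which \eqref{boundary} applies. By Proposition~\ref{prop:SW}, there is $p\in V\cap S$ such that all slices are nondecreasing functions of $v\cdot p$. In particular $p\in M$. If $p\notin\cN$, then all slices are constant by \eqref{boundary}, and we may replace $p$ by $e$. So we may assume $p\in\cN$.

\emph{Step 2: directions outside the edge.} Let $\mu_0<1$ be the infimum of those $\mu>0$ for which all $z\in\omega(u)$ are monotone on $\cQ_\mu(p)$. By Lemma~\ref{lem:char}(ii) we must show $\mu_0=0$. Suppose that $\mu_0>0$. Then there is a limit solution $U$ such that $U(\cdot,0)$ is not radial, and $U$ is monotone on $\cQ_{\mu_0}(p)$ at all times. We use Lemma~\ref{lem:strong} with $\mu=\mu_0$. By part (ii),
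\begin{equation}\label{only}
\xi\cdot p=\mu_0\qquad\text{for all }\xi\in\Xi_t\text{ and }t>0 .
\end{equation}
By Lemma~\ref{lem:open} and the minimality of $\mu_0$, $W(\cdot,\cdot,1)$ has a zero in $\cQ^\circ_{\mu_0}(p)$. So part (i) provides some $\xi\in\Xi_{1/2}$, and $\xi\cdot p=\mu_0\in(0,1)$.

Suppose first that $\xi\in V$, so that $\dim V\ge2$. Let $h$ be a slice of $U(\cdot,t)$ with $0\le t\le\frac12$. The vector $\int_{V\cap S}h(v)\,v\,dv$ is orthogonal to $\xi$, since $h=h\circ\sigma_\xi$. It is also a positive multiple of $p$, unless $h$ is constant. So all these slices are constant. Then $p\in\Xi_{1/2}$, contrary to \eqref{only}.

Suppose now that $\xi\notin V$. Pick $\zeta\in\Sigma\cap\xi^\perp$, and let $s>0$ be maximal with $\zeta\pm s\xi\in\oS$. It is finite because $\xi\notin V$. After a dilation, $x=\zeta-s\xi$ and $y=\zeta+s\xi$ lie in $B$. This pair satisfies \eqref{trans}, and $W(x,y,\frac12)=0$ because $y\in\overline{\Omega(\xi)}$. By Lemma~\ref{lem:strong}(i) there is $\xi'\in\Xi_{1/4}$ with $\xi'\cdot p>\mu_0$. This again contradicts \eqref{only}.
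\end{proof}

\section{Ground states in unbounded cones}\label{sec:unb}

\begin{proof}[Proof of Theorem~\ref{thm:ground}]
We may assume $u\not\equiv0$. After a translation along $V$, the maximum of $u$ is attained at a point $x_0\in\oS\cap V^\perp$. We show that $u$ is then a nonincreasing function of $|x|$.

Define $\cP_\mu$ with $\oS$ in place of $\oO$, and let $W(x,y)=u(y)-u(x)$. The proofs of Lemma~\ref{lem:mart} and Proposition~\ref{prop:FK} do not use the Dirichlet condition, so these results apply in every ball about $0$. Let $L$ be a Lipschitz constant of $f$ on the range of $u$. Fix $\delta>0$ with $L\delta^2\le4$, and fix $R$ with $u(x)\le\eps_0$ for $|x|\ge R$.

\emph{Step 1. If $W\ge0$ on the compact set
$$
\cP_\mu':=\cP_\mu\cap\{|x|\le R,\ |x-y|\ge\delta\},
$$
then $W\ge0$ on $\cP_\mu$.} Suppose that $W(x,y)<0$ for some $(x,y)\in\cP_\mu$. Let $R'>|x|$, and let $\tau\le T$ be the first time at which $W(Z)=0$ or $|X|=R'$. It is finite almost surely. Before $\tau$ we have $u(Y)<u(X)$. Hence the coefficient $c$ in \eqref{super} is nonpositive when $|X|\ge R$, while $\rho<\delta$ when $|X|\le R$. So $c\le L1_{\{\rho<\delta\}}$. We apply \eqref{super} at time $\tau\wedge s$ and let $s\to\infty$. By Lemma~\ref{lem:narrow} and dominated convergence,
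$$
W(x,y)\ge-2\max\{u(\zeta):\ \zeta\in\oS,\ |\zeta|=R'\}.
$$
Letting $R'\to\infty$ gives a contradiction.

\emph{Step 2.} By \eqref{elem}, $\cP'_R$ is empty. So
$$
\mu_0:=\inf\{\mu>0:\ W\ge0\text{ on }\cP_\mu\}
$$
is finite. Suppose that $\mu_0>0$. By Lemma~\ref{lem:char}(i), $W\ge0$ on $\cP_{\mu_0}$. By Step 1 and compactness, $W$ has a zero in $\cP'_{\mu_0}$.

Consider a hyperplane $\{x\cdot\xi=\ell\}$ with $\xi\in S$ and $\ell\ge\mu_0$, and let $\sigma$ be the reflection at it. We call it \emph{critical} if the convex set
$$
G=\{x\in\Sigma:\ x\cdot\xi>\ell,\ \sigma x\in\Sigma\}
$$
is nonempty and $u=u\circ\sigma$ in $G$. We repeat the proof of Lemma~\ref{lem:strong}(i), with $G$ and $\lambda$ in place of $\Omega(\xi)$ and $\lambda_p$. It shows that every zero $(x,y)\in\cP_{\mu_0}$ of $W$ with $x\ne y$ gives a critical hyperplane with $\ell\ge\lambda(x,y)$, and with $\ell>\lambda(x,y)$ if \eqref{trans} holds.

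No critical hyperplane has $\ell>\mu_0$. Otherwise, for $x,x'\in G$ close to each other we would have $(x',\sigma x)\in\cP_{\mu_0}$, and so $u(x')\le u(\sigma x)=u(x)$. Then $u$ would equal a constant $k$ on a ball. Hence $f(k)=0$ and $|\Delta(u-k)|\le L|u-k|$ in $\Sigma$. Unique continuation would give $u\equiv k$, which is impossible since $u\not\equiv0$ decays at infinity.

So there is a critical hyperplane with $\ell=\mu_0$. Suppose that $\xi\notin V$. Take a point $\zeta\in\Sigma$ on the hyperplane, and let $s$ be maximal with $\zeta\pm s\xi\in\oS$. Then $(\zeta+s\xi,\zeta-s\xi)$ is a zero of $W$ which satisfies \eqref{trans}. It gives a critical hyperplane with $\ell>\mu_0$, which we have excluded.

Hence $\xi\in V$, and $u=u\circ\sigma$ in all of $\oS$. In particular $\sigma x_0=x_0+2\mu_0\xi$ is a maximum point of $u$. The pair $(x_0+2\mu_0\xi,\,x_0+\mu_0\xi)$ has $\lambda=\frac32\mu_0$ and $W\le0$, so it is a zero of $W$. This again gives a critical hyperplane with $\ell>\mu_0$.

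Therefore $\mu_0=0$, and Lemma~\ref{lem:char}(i) completes the proof.
\end{proof}

\end{document}
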